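\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{times}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\de{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}^2}
\def\RR{\mathcal{R}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\SS{\mathcal{S}}
\def\g{\mathsf{g}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
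\numberwithin{equation}{section}

\title[Degrees of freedom of subcritical SQG equations]{The number of degrees of freedom of subcritical SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithm, the largest dimension that the attractor of the subcritical SQG equation can have
for a time-periodic force of given size. For every order $\gamma\in(1,2)$ of the dissipation, it grows with exponent
$\frac{4}{(\gamma-1)(\gamma+2)}$ in a suitable Lebesgue norm of the force. In the energy norm the exponent is
$\frac{4\gamma}{(3\gamma-4)(\gamma+2)}$ if $\gamma>4/3$, and there is no bound if $\gamma\leq4/3$.
The Kolmogorov count of degrees of freedom fails in the whole range. The upper bounds, which include steady forces,
follow from a Lieb--Thirring inequality in $H^{-1/2}$. The lower bounds are produced by one small unstable eddy
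that visits many sites in turn.
\end{abstract}

\maketitle

\section{Introduction}
The surface quasi-geostrophic (SQG) equation governs the temperature $\theta$ on the boundary of a rapidly rotating,
stratified fluid \cite{CMT94}. With forcing and fractional diffusion, on the torus $\TT=\R^2/\ZZ^2$, it is
\begin{equation}\tag{SQG$_\gamma$}\label{eq:SQG}
\begin{cases}
\de_t\theta+u\cdot\nabla\theta+\Lambda^\gamma\theta=f,\\
u=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\qquad \int_{\TT}\theta=0,
\end{cases}
\end{equation}
where $\Lambda=\sqrt{-\Delta}$. We work in the subcritical range $\gamma\in(1,2)$. The diffusivity is one, so norms of $f$
play the role of Grashof numbers. We call a force \emph{admissible} if it is smooth, mean-free and periodic in time, with
any period. Smooth steady forces are included. An admissible force has an attractor $A_f$ (see Section \ref{sec:dyn}),
whose dimension measures the number of degrees of freedom of the flow. For a Banach space $B$ we set
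$$
\NN(B,G)=\sup\Big\{\dim A_f:\ f\text{ admissible},\ \sup_t\|f(t)\|_B\leq G\Big\}.
$$
All our statements hold for both the Hausdorff and the fractal dimension, in any Sobolev norm. A bar denotes the average
over one period. Our first result gives the growth rate of $\NN$ for every subcritical $\gamma$.

\begin{theorem}\label{thm:Lr}
Let $\gamma\in(1,2)$, and set
\begin{equation}\label{eq:pr}
p=\frac{2}{\gamma-1},\qquad r=\frac{4}{5\gamma-\gamma^2-2}\in(1,2).
\end{equation}
Every admissible force satisfies
\begin{equation}\label{eq:upLr}
\dim A_f\leq 1+C\Big(\overline{\|f\|_{L^r}^p}\Big)^{\frac{2}{2+\gamma}}.
\end{equation}
This is optimal up to a logarithm: for all large $G$,
$$
c\,G^{\frac{4}{(\gamma-1)(\gamma+2)}}(\log G)^{-\frac2{2+\gamma}}\leq \NN(L^r,G)\leq C\,G^{\frac{4}{(\gamma-1)(\gamma+2)}}.
$$
\end{theorem}

Here $L^p$ is the scale-invariant Lebesgue space, and $r$ is the exponent for which the $L^p$ energy estimate closes by the
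Sobolev inequality.

Turbulence theory counts degrees of freedom through the mean dissipation rate $\epsilon$, the time average of
$\|\theta\|_{H^{\gamma/2}}^2$, which is at most $\overline{\|f\|^2_{H^{-\gamma/2}}}$. In the Kolmogorov picture of the SQG
cascade \cite{B78}, fluctuations at scale $\ell$ have size $(\epsilon\ell)^{1/3}$, and diffusion takes over when this equals
$\ell^{1-\gamma}$. Counting cells of that size predicts
\begin{equation}\label{eq:K41}
\dim A_f\lesssim\epsilon^{\frac{2}{3\gamma-2}}\leq G^{\frac{4}{3\gamma-2}},\qquad G=\sup_t\|f(t)\|_{H^{-\gamma/2}}.
\end{equation}
Both bounds on the dimension in \eqref{eq:K41} are false for every $\gamma\in(1,2)$. The next theorem says what replaces them.

\begin{theorem}\label{thm:energy}
\begin{enumerate}
\item[(i)] If $\gamma\in(4/3,2)$, then for all large $G$
$$
c\,G^{\frac{4\gamma}{(3\gamma-4)(\gamma+2)}}(\log G)^{-\frac2{2+\gamma}}\leq \NN(H^{-\gamma/2},G)
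\leq C\,G^{\frac{4\gamma}{(3\gamma-4)(\gamma+2)}}.
$$
\item[(ii)] If $\gamma\in(1,4/3]$, then $\NN(H^{-\gamma/2},G)=\infty$ for all large $G$.
\item[(iii)] For every $\gamma\in(1,2)$, $\eps>0$ and $N\in\N$, there is an admissible force with
$\overline{\|f\|^2_{H^{-\gamma/2}}}\leq\eps$ and $\dim A_f\geq N$. In particular, every solution then has mean dissipation
rate at most $\eps$.
\end{enumerate}
\end{theorem}

The exponent in (i) is strictly larger than $4/(3\gamma-2)$, and both tend to $1$ as $\gamma\to2^-$.
The threshold $4/3$ is already visible with steady forces.

\begin{theorem}\label{thm:steady}
Let $\gamma\in(1,2)$. For all large $G$ there is a smooth steady force with $\|f\|_{H^{-\gamma/2}}\leq G$ and
$\dim A_f\geq cG^{4/(3\gamma-2)}$. If $\gamma<4/3$, there are smooth steady forces with $\|f\|_{H^{-\gamma/2}}$ arbitrarily
small and $\dim A_f$ arbitrarily large.
\end{theorem}

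Two questions are left open. We do not know whether the logarithms can be removed. Also, the lower bounds in Theorems
\ref{thm:Lr} and \ref{thm:energy} use time-dependent forces, and we do not know whether steady forces attain the same exponents.

For steady forces, the global attractor of \eqref{eq:SQG} was constructed by Ju \cite{J05}, and by Coti Zelati \cite{CZ18} in
the scale-invariant space $H^{2-\gamma}$. Wang and Tang \cite{WT13} estimated its dimension, and Farwig and Qian \cite{FQ19}
treated a damped equation on $\R^2$ with the fractional Lieb--Thirring inequality. The critical attractor is finite
dimensional by \cite{CTV15}. For a fixed force in $L^\infty\cap H^1$, \cite{CZ18} gives a bound that is uniform as
$\gamma\to1^+$. Cheskidov and Dai \cite{CD15} allow time-dependent forces in $L^q$, $q>2/\gamma$, and obtain $O(G^{2/(\gamma-1)})$
determining modes. The exponent in Theorem \ref{thm:Lr} is smaller than theirs by the factor $2/(2+\gamma)$, and $r<2/\gamma$.
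We know of no earlier lower bound that shows any of these estimates to be sharp. For the periodic 2D Navier--Stokes equations,
bounds that match up to a logarithm are due to Constantin, Foias and Temam \cite{CFT88} and Liu \cite{L93}.
The proofs here have three main ingredients.

\medskip

\noindent$\diamond$ Volume contraction in $H^{-1/2}$: as in \cite{Li84,Ru82,T97}, we bound the trace of the linearization by a
Lieb--Thirring inequality. In $L^2$ the trace contains $\nabla\theta$, which our norms of $f$ do not control.
In $H^{-1/2}$ one term vanishes and the other is a commutator, as in the Hamiltonian structure used in \cite{R95}.
The commutator is controlled by the dissipation of $\|\theta\|_{L^p}^p$ (Theorem \ref{thm:LT}).

\medskip

\noindent$\diamond$ Concentrated eddies: an unstable eddy of diameter $\ell$ and amplitude $\ell^{1-\gamma}$ expands volumes at
the rate $\ell^{-\gamma}$, while it dissipates only $\ell^{4-3\gamma}$. Diffusion contracts $N$-dimensional volumes at the rate
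$N^{1+\gamma/2}$. Balancing the two rates gives the exponents above. Our eddy is derived from the unstable vortex of Castro,
Faraco, Mengual and Solera \cite{CFMS25}. Steady arrays of vortices were used for Navier--Stokes by Kostianko, Ilyin, Stone and
Zelik \cite{KISZ25}. Theorem \ref{thm:steady} follows their idea, which here reaches the count \eqref{eq:K41}.

\medskip

\noindent$\diamond$ From one fast direction to many slow ones: to turn volume expansion into dimension, we switch on a single
eddy at $N$ sites, one after the other. A perturbation left at a site decays only algebraically until the eddy returns, so a
visit of logarithmic length restores it. The sites interact weakly, and a periodic orbit with $N$ unstable directions results
(Proposition \ref{prop:scan}).

\subsection*{Organization of the paper}
Section \ref{sec:dyn} contains the setting and two standard criteria for the dimension. All upper bounds are proved in
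Section \ref{sec:trace}. In Section \ref{sec:eddy} we study one eddy in the plane, and in Section \ref{sec:lower} we place
eddies on the torus and prove the lower bounds.

\section{The forced SQG equation as a dynamical system}\label{sec:dyn}
Let $f$ be admissible, with period $P$. Equation \eqref{eq:SQG} is globally well posed in $H^2$. The maximum principle and the
usual subcritical Sobolev estimates \cite{CW99,J05}, which involve only bounds on $f$ that are uniform in time, give an absorbing
ball in every $H^s$. Hence the period map $S:\theta(0)\mapsto\theta(P)$ has a global attractor $A_f$. It is bounded in every
$H^s$, and it consists of the values at $t=0$ of the \emph{complete} solutions, namely those defined and bounded for $t\in\R$.
For steady $f$ it is the attractor of \cite{CZ18,J05}. By interpolation,
\begin{equation}\label{eq:interp}
\|\theta_1-\theta_2\|_{H^s}\leq C(f,s,\eps)\|\theta_1-\theta_2\|_{H^{-1/2}}^{1-\eps},\qquad \theta_1,\theta_2\in A_f,
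\end{equation}
for all $s$ and $\eps\in(0,1)$. Thus the dimension of $A_f$ does not depend on the Sobolev norm. The linearized equation is
\begin{equation}\label{eq:lin}
\de_t\xi+\Lambda^\gamma\xi=V_\theta\xi,\qquad V_\theta\xi=-\RR^\perp\theta\cdot\nabla\xi-\RR^\perp\xi\cdot\nabla\theta.
\end{equation}

\subsection*{Constants and notation}
The constants $c,C>0$ depend only on $\gamma$ and on objects that have been fixed once and for all. The exponents $p>2$ and $r$
are always those of \eqref{eq:pr}. On the torus $\|\cdot\|_{H^s}=\|\Lambda^s\cdot\|_{L^2}$, and on $\R^2$ the Sobolev spaces are
inhomogeneous. We write $\br{x}=(1+|x|^2)^{1/2}$, $\delta_y\theta=\theta(\cdot+y)-\theta$, and
$$
[\theta]_q^q=\int_{\R^2}\frac{\|\delta_y\theta\|_{L^q(\TT)}^q}{|y|^{2+\gamma}}\dd y.
$$
Thus $[\theta]_2$ is a multiple of $\|\theta\|_{H^{\gamma/2}}$.

\subsection{Criteria for the dimension}

\begin{lemma}\label{lem:upper}
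The fractal dimension of $A_f$ is at most $N$ if
$$
\limsup_{t\to\infty}\,\sup_\theta\,\frac1t\int_0^t\sup_{\{\xi_j\}}\sum_{j=1}^N
\big((V_{\theta(s)}-\Lambda^\gamma)\xi_j,\xi_j\big)_{H^{-1/2}}\,\dd s<0.
$$
Here $\theta$ ranges over the complete solutions, and $\{\xi_j\}$ over the smooth orthonormal families in $H^{-1/2}$.
\end{lemma}

\begin{proof}
We use the following theorem of Chepyzhov and Ilyin \cite{CI04}. Let a map of a compact subset of a Hilbert space onto itself be
uniformly quasi-differentiable, with norm-continuous differentials that uniformly contract $N$-dimensional volumes. Then the set
has fractal dimension at most $N$. By Liouville's formula, some iterate $S^n$ contracts $N$-volumes in $H^{-1/2}$, uniformly on
$A_f$. Its linearization error on $A_f$ is $O(\|\theta_1-\theta_2\|_{H^2}^2)$, which is
$O(\|\theta_1-\theta_2\|_{H^{-1/2}}^{3/2})$ by \eqref{eq:interp}. The differentials are continuous by the $H^{-1/2}$ energy
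estimate for \eqref{eq:lin}, whose coefficients are smooth.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\theta$ be a smooth $P$-periodic solution. Suppose that the complexified period map of \eqref{eq:lin} has $N$ linearly
independent eigenvectors with eigenvalues of modulus greater than one. Then the Hausdorff dimension of $A_f$ is at least $N$.
\end{lemma}

\begin{proof}
The map $S$ is smooth on $H^2$, with compact differential. Its fixed point $\theta(0)$ therefore has a strong unstable manifold
of dimension at least $N$. The points of this manifold have bounded backward orbits, so they belong to $A_f$ (see \cite{BV92}).
\end{proof}

\section{Upper bounds via a Lieb--Thirring inequality}\label{sec:trace}
Both upper bounds come from the following inequality for orthonormal families.

\begin{theorem}\label{thm:LT}
Let $\phi_1,\dots,\phi_N$ be smooth, mean-free and orthonormal in $L^2$, and let $\D=\sum_j\|\phi_j\|_{H^{\gamma/2}}^2$.
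For every $\theta\in L^p$,
\begin{equation}\label{eq:LT}
\sum_{j=1}^N\left|\int_{\TT}\Lambda^{1/2}\phi_j\,\RR^\perp\theta\cdot\nabla\Lambda^{-1/2}\phi_j\,\dd x\right|
\leq C\min\Big\{\|\theta\|_{L^p}\D,\ [\theta]_p\,\D^{1-1/p}\Big\}.
\end{equation}
\end{theorem}

We first derive the dimension estimates, and prove Theorem \ref{thm:LT} in Section \ref{sub:LT}.

\begin{corollary}\label{cor:dim}
There is $c_*>0$ with the following property. Suppose that every complete solution splits as $\theta=\theta^\flat+\theta^\sharp$, with
$$
\sup_t\|\theta^\sharp(t)\|_{L^p}\leq c_*,\qquad \limsup_{t\to\infty}\,\sup_\theta\,\frac1t\int_0^t[\theta^\flat(s)]_p^p\,\dd s\leq h.
$$
Then $\dim A_f\leq1+Ch^{2/(2+\gamma)}$.
\end{corollary}

\begin{proof}
Let $\{\xi_j\}$ be orthonormal in $H^{-1/2}$ and put $\phi_j=\Lambda^{-1/2}\xi_j$. With $\chi=\Lambda^{-1}\xi_j$, we have
$$
(\RR^\perp\xi_j\cdot\nabla\theta,\xi_j)_{H^{-1/2}}=\frac12\int_{\TT}\nabla^\perp(\chi^2)\cdot\nabla\theta\,\dd x=0.
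$$
After an integration by parts, the other term of $V_\theta$ gives the integral in \eqref{eq:LT}, which is linear in $\theta$.
For small $c_*$, the trace in Lemma \ref{lem:upper} is therefore at most
$$
-\D+Cc_*\D+C[\theta^\flat]_p\D^{1-1/p}\leq-\frac12\D+C[\theta^\flat]_p^p.
$$
Finally, $\D$ is at least the sum of the first $N$ eigenvalues of $\Lambda^\gamma$, so $\D\geq cN^{1+\gamma/2}$.
\end{proof}

\subsection{Forces in Lebesgue spaces}
We prove \eqref{eq:upLr}, and with it the upper bound on $\NN(L^r,G)$. The singular integral form of $\Lambda^\gamma$ gives
$$
\mathcal I:=\int_{\TT}|\theta|^{p-2}\theta\,\Lambda^\gamma\theta\,\dd x
=c_\gamma\int_{\R^2}\int_{\TT}\frac{\delta_y\theta\,\delta_y(|\theta|^{p-2}\theta)}{|y|^{2+\gamma}}\dd x\,\dd y.
$$
The numerator dominates both $c|\delta_y\theta|^p$ and $c|\delta_yw|^2$, where $w=|\theta|^{p/2-1}\theta$ (cf.~\cite{CL12}).
Since $\theta$ is mean-free, $\|w\|_{L^2}^2=\|\theta\|_{L^p}^p\leq C[\theta]_p^p$. The Sobolev inequality for $w$ then yields
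$$
[\theta]_p^p+\|\theta\|^p_{L^{2p/(2-\gamma)}}\leq C\mathcal I.
$$
By \eqref{eq:pr}, $\frac1r+\frac{(p-1)(2-\gamma)}{2p}=1$. Testing \eqref{eq:SQG} with $|\theta|^{p-2}\theta$, we obtain
$$
\frac1p\ddt\|\theta\|_{L^p}^p+\mathcal I\leq C\|f\|_{L^r}\mathcal I^{1-1/p}\leq\frac12\mathcal I+C\|f\|_{L^r}^p.
$$
Complete solutions are uniformly bounded, so Corollary \ref{cor:dim} applies with $\theta^\sharp=0$ and
$h=C\overline{\|f\|_{L^r}^p}$. This proves \eqref{eq:upLr}.

\subsection{Forces in the energy space}
Assume that $\sup_t\|f\|_{H^{-\gamma/2}}\leq G$ with $G\geq1$. We have
\begin{equation}\label{eq:energy}
\ddt\|\theta\|_{L^2}^2+\|\theta\|^2_{H^{\gamma/2}}\leq\|f\|^2_{H^{-\gamma/2}}.
\end{equation}
Such a bound on $f$ does not control $\|\theta\|_{L^\infty}$. Stampacchia's truncation argument provides a substitute.

\begin{lemma}\label{lem:weak}
Let $m=4/(2-\gamma)$. Every complete solution satisfies
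$$
\mu(k):=\sup_t\big|\{|\theta(t)|>k\}\big|\leq C(G/k)^m,\qquad k>0.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $\|\theta(t)\|_{L^2}\leq CG$. Hence $\mu(k)\leq1/2$ for $k\geq k_0=CG$. For such $k$, let
$w=(\pm\theta-k)_+$. Since $\int w\,\Lambda^\gamma(\pm\theta)\geq\|\Lambda^{\gamma/2}w\|_{L^2}^2$ and $f$ is mean-free,
$$
\ddt\|w\|_{L^2}^2+\|\Lambda^{\gamma/2}w\|_{L^2}^2\leq G^2.
$$
The function $w$ vanishes on at least half of the torus, so the H\"older and Sobolev--Poincar\'e inequalities give
$$
\|w\|_{L^2}^2\leq\mu(k)^{\gamma/2}\|w\|_{L^m}^2\leq C\mu(k)^{\gamma/2}\|\Lambda^{\gamma/2}w\|^2_{L^2}.
$$
As $w$ is bounded for $t\in\R$, it follows that $\|w(t)\|_{L^2}^2\leq CG^2\mu(k)^{\gamma/2}$, and therefore
$k^2\mu(2k)\leq CG^2\mu(k)^{\gamma/2}$. Because $m-2=m\gamma/2$, the function $y(k)=(k/G)^m\mu(k)$ satisfies
$y(2k)\leq Cy(k)^{\gamma/2}$ for $k\geq k_0$. Also $y\leq C$ on $(0,2k_0]$. Since $\gamma/2<1$, iteration gives $y\leq C$ everywhere.
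\end{proof}

Now let $\gamma>4/3$, which is equivalent to $m>p$. Let $\theta^\flat=\max\{-M,\min\{\theta,M\}\}$ and
$\theta^\sharp=\theta-\theta^\flat$. Lemma \ref{lem:weak} gives $\|\theta^\sharp\|_{L^p}^p\leq CG^mM^{p-m}$. This is at most
$c_*^p$ for
$$
M=CG^{\frac m{m-p}}=CG^{\frac{2(\gamma-1)}{3\gamma-4}}.
$$
Moreover $|\delta_y\theta^\flat|\leq\min\{2M,|\delta_y\theta|\}$, so
$[\theta^\flat]_p^p\leq CM^{p-2}\|\theta\|^2_{H^{\gamma/2}}$. By \eqref{eq:energy}, Corollary \ref{cor:dim} applies with
$$
h=CM^{p-2}G^2=CG^{\frac{2\gamma}{3\gamma-4}}.
$$
This is the upper bound in Theorem \ref{thm:energy}(i).

\subsection{Proof of Theorem \ref{thm:LT}}\label{sub:LT}
As in Rumin's approach to Lieb--Thirring inequalities \cite{Ru11}, orthonormality enters through Bessel's inequality on frequency
bands. Let $P_\lambda$, $\lambda\in\{1,2,4,\dots\}$, be Littlewood--Paley projections onto $\lambda/2\leq|\eta|\leq2\lambda$.
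Consider the $\ell^2$-valued functions $\Phi_\lambda=(P_\lambda\phi_j)_j$, and set
$a_\lambda=\lambda^{\gamma/2}\|\Phi_\lambda\|_{L^2}$. Then $\sum a_\lambda^2\leq C\D$. The inequalities of Bessel and Bernstein give
$\|\Phi_\mu\|_{L^\infty}\leq C\mu\min\{1,\|\Phi_\mu\|_{L^2}\}$. With $1/s=1/2-1/p$, interpolation yields
\begin{equation}\label{eq:Ls}
\|\Phi_\mu\|_{L^s}\leq C\mu^{2/p-\gamma/2}a_\mu^{1-2/p}\min\{\mu^{\gamma/2},a_\mu\}^{2/p}.
\end{equation}
We measure $\theta$ through
$$
\omega_\lambda=\int_{\R^2}\lambda^2\br{\lambda y}^{-5}\|\delta_y\theta\|_{L^p}\dd y.
$$
Clearly $\omega_\lambda\leq C\|\theta\|_{L^p}$. Jensen's inequality and the bound
$\sum_\lambda\lambda^{2+\gamma}\br{\lambda y}^{-5}\leq C|y|^{-2-\gamma}$ give
$\sum_\lambda\lambda^\gamma\omega_\lambda^p\leq C[\theta]_p^p$. For $u=\RR^\perp\theta$ we have
$\|\delta_yu\|_{L^p}\leq C\|\delta_y\theta\|_{L^p}$.

Let $\chi_j=\Lambda^{-1/2}\phi_j$, and define
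$$
b(\chi,\chi')=\int_{\TT}\big(\Lambda\chi\,u\cdot\nabla\chi'+\Lambda\chi'\,u\cdot\nabla\chi\big)\dd x,\qquad
b_{\lambda\mu}=\sum_j|b(P_\lambda\chi_j,P_\mu\chi_j)|.
$$
The left side of \eqref{eq:LT} is at most $\sum_{\mu\leq\lambda}b_{\lambda\mu}$. We claim that
\begin{equation}\label{eq:block}
b_{\lambda\mu}\leq C(\lambda\mu)^{1/2}\omega_\lambda\|\Phi_\lambda\|_{L^2}\|\Phi_\mu\|_{L^s},\qquad\mu\leq\lambda.
\end{equation}
If $\mu\leq\lambda/8$, we may replace $u$ by a smooth projection of $u$ onto frequencies comparable to $\lambda$. The kernel of this
projection has mean zero, so the projected field has $L^p$ norm at most $C\omega_\lambda$. Then \eqref{eq:block} follows from the
inequalities of H\"older and Bernstein. If $\lambda/8<\mu\leq\lambda$, then $\Lambda$ acts on $\chi=P_\lambda\chi_j$ and
$\chi'=P_\mu\chi_j$ as convolution with $\lambda^3k(\lambda\,\cdot)$, for a fixed even Schwartz function $k$.
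Integrating by parts in the second term of $b$, we find
$$
b(\chi,\chi')=-\int_{\R^2}\lambda^3k(\lambda y)\int_{\TT}\chi(x+y)\,\delta_yu(x)\cdot\nabla\chi'(x)\,\dd x\,\dd y,
$$
and \eqref{eq:block} follows in the same way.

Since $(\gamma-1)/2=1/p$, the estimates \eqref{eq:Ls} and \eqref{eq:block} give
$$
b_{\lambda\mu}\leq C\Big(\frac\mu\lambda\Big)^{1/p}\omega_\lambda\,a_\lambda\,a_\mu^{1-2/p}\min\{\mu^{\gamma/2},a_\mu\}^{2/p}.
$$
If we bound the minimum by $a_\mu$ and sum over $\mu\leq\lambda$, we get $C\|\theta\|_{L^p}\D$. If we bound it by
$\lambda^{\gamma/2}$, H\"older's inequality with exponents $p,2,s$ gives
$$
\sum_{\mu\leq\lambda}b_{\lambda\mu}\leq C\Big(\sum_\lambda\lambda^\gamma\omega_\lambda^p\Big)^{1/p}\D^{1/2}\D^{1/s}
\leq C[\theta]_p\D^{1-1/p}.
$$
This proves \eqref{eq:LT}.\qed

\section{Unstable eddies in the plane}\label{sec:eddy}
In this section we work on $\R^2$, with complex-valued perturbations. Our goal is Proposition \ref{prop:amp}, which describes
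an eddy that amplifies a uniform velocity into a large quadrupole. We write $E(t)=\e^{-t\Lambda^\gamma}$, and we let $\SS_0$ be
the space of real functions whose Fourier transform is in $C_c^\infty(\R^2\setminus\{0\})$. Such functions are Schwartz, as are
their Riesz transforms, and all their moments vanish.

\subsection{An unstable profile}
We shall use the following form of Rouch\'e's theorem.

\begin{lemma}\label{lem:rouche}
Let $\mathcal T_0(\lambda)$ be compact operators, analytic near a closed disc. Assume that $I-\mathcal T_0(\lambda)$ is invertible
on the boundary circle, but not at the center. If $\mathcal T(\lambda)$ is analytic and uniformly close enough to
$\mathcal T_0(\lambda)$, then $I-\mathcal T(\lambda)$ has a nontrivial kernel for some $\lambda$ in the disc.
\end{lemma}

\begin{proof}
The operators $I-\mathcal T(\lambda)$ are Fredholm of index zero. If all were invertible, the maximum principle would bound their
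inverses by twice the maximum of $\|(I-\mathcal T_0)^{-1}\|$ on the circle. Then $I-\mathcal T_0$ would be invertible at the center.
\end{proof}

\begin{lemma}\label{lem:profile}
There is $\bar\Theta\in\SS_0$ such that $\LL=V_{\bar\Theta}-\Lambda^\gamma$ has an eigenvalue with positive real part on $L^2(\R^2)$.
\end{lemma}

\begin{proof}
Castro, Faraco, Mengual and Solera \cite{CFMS25} construct a real radial $\Theta_*\in C_c^\infty(\R^2)$ for which the inviscid
operator $V_{\Theta_*}$ has an eigenvalue $\lambda_*$ with $\re\lambda_*>0$ and an eigenfunction in $L^2$. We add diffusion as in
\cite{ABC22,MS26}. The symmetric part $W$ of $V_{\Theta_*}$ is a sum of commutators of Riesz transforms with derivatives of
$\Theta_*$, so it is compact. The rest, $A=V_{\Theta_*}-W$, is skew-adjoint with core $H^2$. The operators
$A-\eps\Lambda^\gamma$ generate contraction semigroups, and their resolvents converge strongly to that of $A$ as $\eps\to0^+$. Hence
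$$
(\lambda-A+\eps\Lambda^\gamma)^{-1}W\to(\lambda-A)^{-1}W
$$
in norm, locally uniformly in $\re\lambda>0$. By the analytic Fredholm theorem and Lemma \ref{lem:rouche},
$V_{\Theta_*}-\eps\Lambda^\gamma$ has an eigenvalue near $\lambda_*$ for some $\eps>0$. So the conclusion holds for the profile
$\Theta_*/\eps$. Finally, $V_\Theta(\lambda+\Lambda^\gamma)^{-1}$ is compact and depends continuously on $\Theta\in H^3$.
Since $\SS_0$ is dense in the real space $H^3$, Lemma \ref{lem:rouche} lets us replace the profile by one in $\SS_0$.
\end{proof}

Fix $\bar\Theta$. As $\gamma>1$, the operator $\LL$ generates an analytic semigroup, and its spectrum in $\re\lambda>0$ consists of
isolated eigenvalues of finite multiplicity. Let $\lambda_\alpha=\sigma+i\omega_\alpha$ be those with the largest real part
$\sigma>0$, and let $\nu+1$ be the largest size of their Jordan blocks. Then, in operator norm,
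\begin{equation}\label{eq:semi}
\e^{t\LL}=\Gamma(t)\Big(\sum_\alpha\e^{i\omega_\alpha t}J_\alpha+o(1)\Big)\quad\text{as }t\to\infty,\qquad
\Gamma(t)=t^\nu\e^{\sigma t}.
\end{equation}
The ranges of the operators $J_\alpha$ lie in different generalized eigenspaces, so $J=\sum_\alpha J_\alpha\neq0$.

\subsection{The far field of a localized source}
Let $Z$ be the space of functions $g$ with
$$
\|g\|_Z=\|\br{x}^{10}g\|_{L^2}<\infty,\qquad\int g=\int x_1g=\int x_2g=0.
$$
Let $Qg$ be the matrix of second moments $Q_{ij}g=\int x_ix_jg$. Below, $\Theta$ ranges over a bounded subset of a fixed
finite-dimensional subspace of $\SS_0$. We have $V_\Theta\xi=-\nabla\cdot(\xi\RR^\perp\Theta+\Theta\RR^\perp\xi)$, and the Riesz
transforms are antisymmetric. It follows that $V_\Theta\xi\in Z$ for $\xi\in H^1$, and that
\begin{equation}\label{eq:V}
\|V_\Theta\xi\|_Z\leq C\|\br{x}^{-6}(\nabla\xi,\RR^\perp\xi)\|_{L^2},\qquad Q_{ij}V_\Theta\xi=\int\xi\,q_{ij}\Theta\,\dd x.
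\end{equation}
Here $q_{ij}=[x_i,\RR_j^\perp]+[x_j,\RR_i^\perp]$ is a Fourier multiplier, and $q_{22}$ has the symbol $2\eta_1\eta_2/|\eta|^3$.
Let $\mathsf k$ be the kernel of $\RR^\perp E(1)$, which is bounded with all its derivatives. For a matrix $Q$ and $y\in\R^2$, put
$$
\mathsf M_yQ=\frac12\sum_{i,j}Q_{ij}\,\de_i\de_j\mathsf k(y)\in\C^2.
$$

\begin{lemma}\label{lem:far}
Let $g\in Z$, $t>0$ and $a\in\R^2$. Then
\begin{equation}\label{eq:far}
\big\|V_\Theta[(E(t)g)(\cdot+a)]\big\|_Z\leq C(1+t^{-1/\gamma})(1+|a|+t^{1/\gamma})^{-4}\|g\|_Z.
\end{equation}
The $L^1$ norms of $E(t)g$, $\nabla E(t)g$ and $\RR^\perp E(t)g$ are at most $C(1+t^{-1/\gamma})\|g\|_Z$. If $y\in\R^2$ is fixed,
$R\geq1$, and $|t-R^\gamma|\leq\eps R^\gamma$ with $\eps\leq1/2$, then
\begin{equation}\label{eq:main}
\big\|V_\Theta[(E(t)g)(\cdot+Ry)]+R^{-4}(\mathsf M_yQg)\cdot\nabla\Theta\big\|_Z\leq CR^{-4}(R^{-1}+\eps)\|g\|_Z.
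\end{equation}
\end{lemma}

\begin{proof}
Split the symbol of $(\nabla,\RR^\perp)E(t)$ smoothly into a part supported in $|\eta|\geq1$ and a part supported in
$|\eta|\leq2$. The derivatives of order at most four of the first part are bounded by $C(1+t^{-1/\gamma})\e^{-ct}$.
Hence its contribution $h$ satisfies
$$
\|\br{x}^4h\|_{L^2}\leq C(1+t^{-1/\gamma})\e^{-ct}\|g\|_Z.
$$
For the kernel $k_t$ of the second part, a dyadic decomposition gives
$$
|\nabla^2k_t(x)|\leq C\sum_{\lambda=2^{-n},\ n\geq-1}\lambda^4\e^{-ct\lambda^\gamma}\br{\lambda x}^{-5}\leq C(1+|x|+t^{1/\gamma})^{-4}.
$$
By Taylor's formula and the vanishing moments of $g$,
$$
|k_t*g(x)|\leq C(1+|x|+t^{1/\gamma})^{-4}\int\br{x'}^6|g(x')|\dd x'.
$$
These two estimates give the $L^1$ bounds, since $E(t)$ itself is a contraction on $L^1$. They also give \eqref{eq:far}, by
\eqref{eq:V} and the inequality $1+|a|+t^{1/\gamma}\leq C\br{x}(1+|x+a|+t^{1/\gamma})$.

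The kernel of $\RR^\perp E(t)$ is $t^{-2/\gamma}\mathsf k(t^{-1/\gamma}\cdot)$. A Taylor expansion with remainder of third order shows that
$$
\RR^\perp E(t)g(x+Ry)=R^{-4}\mathsf M_yQg+O\big(R^{-4}(R^{-1}\br{x}+\eps)\|g\|_Z\big).
$$
In the same way $|\nabla E(t)g|\leq CR^{-5}\|g\|_Z$, and \eqref{eq:main} follows.
\end{proof}

\subsection{The eddy as an amplifier}
Let $\Theta^{\rm in}$ and $\Theta^{\rm out}$ be smooth curves from $[0,2]$ to a finite-dimensional subspace of $\SS_0$, to be
chosen below. The first equals $0$ near $t=0$ and $\bar\Theta$ near $t=2$. The second equals $\bar\Theta$ near $t=0$ and $0$ near
$t=2$. For $\tau\geq1$, define on $I_\tau=[0,\tau+4]$
$$
\Theta_\tau(t)=\begin{cases}
\Theta^{\rm in}(t),&0\leq t\leq2,\\
\bar\Theta,&2\leq t\leq\tau+2,\\
\Theta^{\rm out}(t-\tau-2),&\tau+2\leq t\leq\tau+4.
\end{cases}
$$
Extend $\Theta_\tau$ by zero to all times, and write $V(t)=V_{\Theta_\tau(t)}$. Let $Y=L^\infty(I_\tau;Z)$, and let $X$ be the same
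space with the norm
$$
\|g\|_X=\sup_{t\in I_\tau}\e^{\sigma(\tau-t)}\|g(t)\|_Z.
$$
For $F\in Y$, we define the total source $\A F$ that $F$ generates by
\begin{equation}\label{eq:A}
\A F=F+V\zeta,\qquad\text{where}\qquad\de_t\zeta+\Lambda^\gamma\zeta=V\zeta+F,\quad\zeta(0)=0.
\end{equation}
By \eqref{eq:semi} and parabolic smoothing on unit time intervals, the propagator of this equation from time $s$ to time $t$ maps
$L^2$ to $H^1$ with norm at most $C(1+(t-s)^{-1/\gamma})\br{t-s}^\nu\e^{\sigma(t-s)}$. Consequently,
\begin{equation}\label{eq:Anorm}
\|\A\|_{Y\to X}\leq C\Gamma(\tau).
\end{equation}
For $g\in X$ we set $Qg=\int_{I_\tau}Qg(t)\dd t$. A uniform velocity $e\in\C^2$ acts on the eddy as the source
$\iota e=-e\cdot\nabla\Theta_\tau$. The maps $Q$ on $X$ and $\iota:\C^2\to Y$ are bounded uniformly in $\tau$. The $2\times2$ matrix
$$
\mathsf B_\tau=\mathsf M_yQ\A\iota,\qquad\|\mathsf B_\tau\|\leq C\Gamma(\tau),
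$$
takes an incoming velocity to the velocity that the response later produces in the far field.

\begin{proposition}\label{prop:amp}
One can choose $\Theta^{\rm in}$, $\Theta^{\rm out}$, $y\in\mathbb Q^2$ and $c_0,\ell_0>0$ so that, for all large $s$, the
interval $[s,s+\ell_0]$ contains a number $\tau$ with
\begin{equation}\label{eq:trace}
|\tr\mathsf B_\tau|\geq c_0\Gamma(\tau).
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta$ solve \eqref{eq:A} with $F=\iota e$. Duhamel's formula and \eqref{eq:semi} give, for $s\leq\tau$ and $s\to\infty$,
$$
\zeta(2+s)=\Gamma(s)\Big(\sum_\alpha\e^{i\omega_\alpha s}\psi_\alpha+o(1)\Big),\qquad
\psi_\alpha=J_\alpha\big(\zeta(2)-\lambda_\alpha^{-1}e\cdot\nabla\bar\Theta\big).
$$
Let $U(t)$ be the propagator of $V_{\Theta^{\rm out}(t)}-\Lambda^\gamma$ from time $0$. Since $Q\iota e=0$, it follows from
\eqref{eq:V} that $Q\A\iota e=\Gamma(\tau)(\mathsf P(\tau)e+o(1))$ as $\tau\to\infty$, where
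\begin{equation}\label{eq:P}
(\mathsf P(\tau)e)_{ij}=\sum_\alpha\e^{i\omega_\alpha\tau}\left[\frac1{\lambda_\alpha}\int\psi_\alpha\,q_{ij}\bar\Theta\,\dd x
+\int_0^2\!\!\int U(t)\psi_\alpha\,q_{ij}\Theta^{\rm out}(t)\,\dd x\,\dd t\right].
\end{equation}
We take $e=e_1$ and arrange that $(\mathsf P(0)e_1)_{22}\neq0$. Fix a nonzero $\beta\in C_c^\infty(0,1)$ with $\beta\geq0$.

On $[1,2]$, let $\Theta^{\rm in}$ be a multiple of $\bar\Theta$ that rises from $0$ to $\bar\Theta$ in a short interval at the
end. As this interval shrinks, the propagator $U_1$ over $[1,2]$ tends to $E(1)$. The range of $E(1)$ is dense, so we can arrange
that $JU_1\neq0$. On $[0,1]$, let $\Theta^{\rm in}=\eps\beta(t)\vartheta$ with $\vartheta\in\SS_0$. The function
$\psi=\sum_\alpha\psi_\alpha$ then satisfies
$$
\psi=\psi|_{\eps=0}-\eps JU_1\int_0^1\beta(t)E(1-t)\de_1\vartheta\,\dd t+O(\eps^2).
$$
The integral is a Fourier multiplier applied to $\vartheta$, and its symbol is nonzero almost everywhere. These integrals thus
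span a dense subspace of $L^2$. For a suitable $\vartheta$ the linear term is nonzero, and we fix $\eps$ with $\psi\neq0$.

On $[0,1]$, let $\Theta^{\rm out}$ be a multiple of $\bar\Theta$ that falls to $0$ so quickly that $U(1)\psi\neq0$. This is
possible because $E(1)$ is injective. On $[1,2]$, let $\Theta^{\rm out}=\eps'\beta(t-1)\vartheta'$ with $\vartheta'\in\SS_0$.
By \eqref{eq:P}, this pulse changes $(\mathsf P(0)e_1)_{22}$ by
$$
\eps'\int U(1)\psi\,\Big(\int_0^1\beta(t)E(t)q_{22}\vartheta'\,\dd t\Big)\dd x+O(\eps'^2).
$$
Again the multiplier applied to $\vartheta'$ is nonzero almost everywhere. So we can choose $\vartheta'$ and $\eps'$ with
$(\mathsf P(0)e_1)_{22}\neq0$.

As a function of $y$, the trace of $\mathsf M_y\mathsf P(0)$ has the Fourier transform
$$
-\frac{i}{2|\eta|}\e^{-|\eta|^\gamma}\sum_{i,j,l}(\mathsf P(0)e_l)_{ij}\,\eta_i\eta_j\eta_l^\perp.
$$
At $\eta=(0,1)$ the sum equals $-(\mathsf P(0)e_1)_{22}\neq0$. The trace is therefore nonzero at some rational $y$, which we fix.
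Then $\tau\mapsto\tr\mathsf M_y\mathsf P(\tau)$ is a nonzero trigonometric polynomial. By almost periodicity, its modulus exceeds
some $2c_0>0$ at a point of every interval of some length $\ell_0$. This gives \eqref{eq:trace}.
\end{proof}

\section{Lower bounds on the dimension}\label{sec:lower}
The lower bounds in Theorems \ref{thm:Lr} and \ref{thm:energy} come from one construction, with $K^2$ sites and an eddy of
diameter $1/L$.

\begin{proposition}\label{prop:scan}
There are $c_1,K_0>0$ with the following property. Let $K\geq K_0$ be an integer and let $L\geq2$ satisfy
$$
\delta:=K^{2+\gamma}L^{-\gamma}\log L\leq c_1.
$$
Then there is an admissible force with $\dim A_f\geq K^2$ and
\begin{equation}\label{eq:fq}
\sup_t\|f(t)\|_{L^q}\leq CL^{2\gamma-1-2/q},\qquad1\leq q\leq\infty.
\end{equation}
Moreover, $f(t)=0$ except during a fraction at most $C\delta$ of each period.
\end{proposition}

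Let us see how this completes the proofs of Theorems \ref{thm:Lr} and \ref{thm:energy}. For large $L$, the largest allowed $K$ gives
$$
\dim A_f\geq c(L^\gamma/\log L)^{2/(2+\gamma)}.
$$
For $q=r$ the exponent in \eqref{eq:fq} is $\gamma/p$. Choosing $L^\gamma=cG^p$ proves the lower bound in Theorem \ref{thm:Lr}.
For $q=4/(2+\gamma)$, the embedding $L^q\subset H^{-\gamma/2}$ gives
$$
\sup_t\|f(t)\|_{H^{-\gamma/2}}\leq CL^{(3\gamma-4)/2}.
$$
If $\gamma>4/3$, we choose $L^\gamma=cG^{2\gamma/(3\gamma-4)}$ and obtain the lower bound in Theorem \ref{thm:energy}(i).
If $\gamma\leq4/3$, we let $L\to\infty$ and obtain (ii). Finally, for fixed $K$,
$$
\overline{\|f\|^2_{H^{-\gamma/2}}}\leq C\delta L^{3\gamma-4}=CK^{2+\gamma}L^{2\gamma-4}\log L\to0\qquad\text{as }L\to\infty.
$$
Together with \eqref{eq:energy}, this proves (iii).

\begin{remark}
For the classical Grashof number $\sup_t\|f\|_{L^2}$, Theorem \ref{thm:Lr} and \eqref{eq:fq} with $q=2$ give
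$$
c\,G^{\frac{\gamma}{(\gamma-1)(\gamma+2)}}(\log G)^{-\frac2{2+\gamma}}\leq\NN(L^2,G)\leq C\,G^{\frac4{(\gamma-1)(\gamma+2)}}.
$$
So in this norm too the exponent diverges like $1/(\gamma-1)$ in the critical limit.
\end{remark}

In the proofs below we work on $\TT_L=\R^2/L\ZZ^2$, where the eddy has unit size. A smooth mean-free function $\Theta(x,t)$ on
$\TT_L$ solves \eqref{eq:SQG} with the force
\begin{equation}\label{eq:F}
F=\de_t\Theta+\RR^\perp\Theta\cdot\nabla\Theta+\Lambda^\gamma\Theta.
\end{equation}
We return to $\TT$ through
\begin{equation}\label{eq:scale}
\theta(x,t)=L^{\gamma-1}\Theta(Lx,L^\gamma t),\qquad f(x,t)=L^{2\gamma-1}F(Lx,L^\gamma t),
\end{equation}
which preserves the Floquet multipliers. If a function on $\R^2$ and its Riesz transforms are integrable, then $\RR^\perp$ commutes
with its periodization, as one sees from the Fourier coefficients.

\subsection{A moving eddy}
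We now prove Proposition \ref{prop:scan}. The objects of Proposition \ref{prop:amp} are fixed. We use two large parameters, a
number $\g_*$ and an integer $d\geq\max\{2,4|y|\}$, which are chosen in Step 4. Until then the constants do not depend on them.

\medskip

\noindent\emph{Step 1: the periodic solution.} Set
$$
N=K^2,\qquad R=\frac{L}{dK},\qquad T=\frac{R^\gamma}{N},\qquad v=L\Big(\frac1K,\frac1{K^2}\Big)+\frac{R}{N}y.
$$
If $c_1$ is small in terms of $d$, then $T\geq1$, so $R^\gamma\geq K^2$ is large. By Proposition \ref{prop:amp} we can choose
$\tau$ satisfying \eqref{eq:trace} such that the gain
$$
\g=\Gamma(\tau)R^{-4}
$$
lies in $[\g_*,C\g_*]$. Then $\tau+4\leq C(\g_*)\log L$, while $T=d^{-\gamma}\delta^{-1}\log L$. So $\tau+4\leq T$ if $c_1$ is
small in terms of $d$ and $\g_*$. Define
$$
\Theta(x,t)=\sum_{n\in\ZZ}\sum_{k\in\ZZ^2}\Theta_\tau(x-nv-Lk,t-nT).
$$
At each time at most one $n$ contributes, and $\Theta(x+v,t+T)=\Theta(x,t)$. Since $v/L$ is rational, $\Theta$ is periodic in time
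with a period $n_0T$, where $n_0v\in L\ZZ^2$. Each of $\de_t\Theta$, $\RR^\perp\Theta$, $\nabla\Theta$ and $\Lambda^\gamma\Theta$ is
the periodization of a translate of a Schwartz function from a fixed bounded set. Hence the force \eqref{eq:F} is bounded in
$L^1\cap L^\infty(\TT_L)$, uniformly in all the parameters, and \eqref{eq:scale} gives \eqref{eq:fq}. The force is active for a
fraction at most $(\tau+4)/T\leq C(d,\g_*)\delta$ of the time.

By Lemma \ref{lem:lower}, it suffices to find $N$ distinct numbers $z$ with $|z|>1$ for which the linearization at $\Theta$ has a
solution with
\begin{equation}\label{eq:floq}
\xi(x+v,t+T)=z\,\xi(x,t),\qquad\xi(\cdot,0)\neq0.
\end{equation}
Indeed, the functions $\xi(\cdot,0)$ are then eigenvectors, with distinct eigenvalues, of the evolution over time $T$ followed by
a translation. They are linearly independent, and the period map multiplies them by $z^{n_0}$.

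\medskip

\noindent\emph{Step 2: an equation for the source.} For $g\in X$, extended by zero outside $I_\tau$, and for $|z|>1$, put
$$
\xi_g(t)=\int_{-\infty}^tE(t-s)g(s)\dd s,\qquad\xi(x,t)=\sum_{n,k}z^n\xi_g(x-nv-Lk,t-nT).
$$
By Lemma \ref{lem:far}, this series converges in $L^1(\TT_L)$, and so do those for $\nabla\xi$ and $\RR^\perp\xi$. The function
$\xi$ is mean-free and satisfies the identity in \eqref{eq:floq}. On $I_\tau$ we have $V\xi=V\xi_g+\K(z)g$, where
$$
\K(z)=\sum_{\substack{n\geq0,\ k\in\ZZ^2\\(n,k)\neq(0,0)}}z^{-n}\K_{n,k},\qquad
(\K_{n,k}g)(t)=V(t)\big[\xi_g(\cdot+nv+Lk,t+nT)\big].
$$
Suppose that $g\neq0$ solves
\begin{equation}\label{eq:source}
g=\A\K(z)g.
\end{equation}
The function $\zeta$ in \eqref{eq:A} is then $\xi_g$, so $g=V\xi$ on $I_\tau$. Summing the translates of this identity gives
$$
(\de_t+\Lambda^\gamma)\xi=\sum_{n,k}z^ng(\cdot-nv-Lk,\cdot-nT)=V_\Theta\xi.
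$$
Thus $\xi$ solves the linearized equation, and it is smooth by parabolic regularity. Also $\xi(\cdot,0)\neq0$, since otherwise
$g=V\xi=0$. It remains to solve \eqref{eq:source} for $N$ values of $z$.

\medskip

\noindent\emph{Step 3: the first return dominates.} Integrating \eqref{eq:far} in time, we get
\begin{equation}\label{eq:Knk}
\|\K_{n,k}\|_{X\to Y}\leq C\Big(1+|nv+Lk|+((n-1)_+T)^{1/\gamma}\Big)^{-4}.
\end{equation}
The lattice $\mathcal Z=\ZZ L(1/K,1/K^2)+L\ZZ^2$ contains $L\ZZ^2$ with index $N$. Its nonzero vectors have length at least
$L/K=dR$. For a fixed $j\geq0$, as $jN\leq n<(j+1)N$ and $k\in\ZZ^2$, we have
$$
nv+Lk=\mathsf l+\frac nNRy,
$$
where $\mathsf l$ runs once through $\mathcal Z$. Assume that $|z|^N\geq\rho\geq2$, so that $|z|^{-n}\leq\rho^{-j}$.
There are three kinds of terms.

If $j\in\{0,1\}$ and $\mathsf l\neq0$, then $|nv+Lk|\geq|\mathsf l|/2$. By \eqref{eq:Knk}, these terms contribute at most
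$C(dR)^{-4}$ to $\K(z)$.

If $j\geq2$, then $(n-1)T\geq R^\gamma$, and for each $j$ the points $nv+Lk$ are at mutual distance at least $R$.
These terms contribute at most $CR^{-4}\sum_{j\geq2}\rho^{-j}\leq CR^{-4}\rho^{-2}$.

The term with $j=0$ and $\mathsf l=0$ is excluded from $\K(z)$. The only one left has $n=N$ and $nv+Lk=Ry$. For
$s,t\in I_\tau$, the elapsed time $t+NT-s$ differs from $R^\gamma$ by at most $R^\gamma/N$. By \eqref{eq:main}, the
corresponding $\K_{n,k}$ equals $R^{-4}\iota\mathsf M_yQ$, up to an error of norm $CR^{-4}(R^{-1}+N^{-1})$.

Altogether, $\K(z)=z^{-N}R^{-4}\iota\mathsf M_yQ+\K'(z)$, where $\K'$ is analytic and
\begin{equation}\label{eq:Kprime}
\|\K'(z)\|_{X\to Y}\leq CR^{-4}\big(d^{-4}+\rho^{-2}+\rho^{-1}(R^{-1}+N^{-1})\big),\qquad|z|^N\geq\rho.
\end{equation}

\medskip

\noindent\emph{Step 4: the unstable multipliers.} By \eqref{eq:trace}, the matrix $\mathsf B=R^{-4}\mathsf B_\tau$ has an
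eigenvalue $w_0$ with $|w_0|\geq c_0\g/2$. Also $\|\mathsf B\|\leq C\g$. Let $\Omega$ be a closed disc centered at $w_0$, of
radius $|w_0|/4$ or $|w_0|/2$, such that the other eigenvalue is at distance at least $|w_0|/8$ from $\de\Omega$. Then
\begin{equation}\label{eq:det}
|\det(w-\mathsf B)|\geq c\,\g^2\quad\text{on }\de\Omega,\qquad|w|\geq\rho:=c_0\g/4\quad\text{on }\Omega.
\end{equation}
We take $\g_*$ so large that $\rho\geq2$. For $z^N\in\Omega$, the estimates \eqref{eq:Anorm} and \eqref{eq:Kprime} give
$$
\|\A\K'(z)\|_{X\to X}\leq C\eps,\qquad\eps=\g d^{-4}+\g^{-1}+R^{-1}+N^{-1}.
$$
We can make $\eps$ as small as we like by choosing first $\g_*$, then $d$, and then $K_0$ large. After that we fix $c_1$ as
required in Step 1. For small $\eps$, the matrix
$$
\mathsf B'(z)=R^{-4}\mathsf M_yQ\,(I-\A\K'(z))^{-1}\A\iota
$$
is analytic in $z$, and $\|\mathsf B'(z)-\mathsf B\|\leq C\eps\g$. Hence
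$$
|\det(z^N-\mathsf B'(z))-\det(z^N-\mathsf B)|\leq C\eps\g^2.
$$
Since $0\notin\Omega$, the set $\{z:z^N\in\Omega\}$ consists of $N$ disjoint closed Jordan domains in $|z|>1$. Each contains a
zero of $\det(z^N-\mathsf B)$. By \eqref{eq:det} and Rouch\'e's theorem, each contains a zero $z$ of
$\det(z^N-\mathsf B'(z))$. Choose $e\neq0$ with $\mathsf B'(z)e=z^Ne$, and let $g=(I-\A\K'(z))^{-1}\A\iota e$. Then
$R^{-4}\mathsf M_yQg=z^Ne$. In particular $g\neq0$, and
$$
g=\A\K'(z)g+\A\iota e=\A\K(z)g.
$$
We have solved \eqref{eq:source} for $N$ distinct values of $z$, which proves Proposition \ref{prop:scan}.\qed

\subsection{Steady arrays}
It remains to prove Theorem \ref{thm:steady}. For $d\geq1$ and $K\in\N$, let $L=Kd$ and consider on $\TT_L$ the steady profile
$\Theta=\sum_{k\in\ZZ^2}\bar\Theta(\cdot-dk)$. For $\re\lambda>0$ and $a\in\R^2$, define on $Z$
$$
\mathcal T_a(\lambda)g=V_{\bar\Theta}\big[\big((\lambda+\Lambda^\gamma)^{-1}g\big)(\cdot+a)\big].
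$$
Integrating \eqref{eq:far} against $\e^{-\lambda t}$, we get $\|\mathcal T_a(\lambda)\|\leq C\br{a}^{-4}$, locally uniformly in
$\lambda$. The operator $\mathcal T_0(\lambda)$ is compact, because it gains both regularity and decay. The substitution
$g=V_{\bar\Theta}\xi$ shows that $I-\mathcal T_0(\lambda)$ has a kernel exactly when $\lambda$ is an eigenvalue of $\LL$.
We apply Lemma \ref{lem:rouche} on a small disc around an unstable eigenvalue. There is $d_0$ such that, for all $d\geq d_0$ and
all $\kappa\in\R^2$, the equation
$$
g=\sum_{k\in\ZZ^2}\e^{-i\kappa\cdot k}\mathcal T_{dk}(\lambda)g
$$
has a solution $g\neq0$ for some $\lambda$ with $\re\lambda>0$. For $\kappa\in\frac{2\pi}K\{0,\dots,K-1\}^2$, the function
$$
\xi=\sum_k\e^{i\kappa\cdot k}\big((\lambda+\Lambda^\gamma)^{-1}g\big)(\cdot-dk)
$$
is $L$-periodic and mean-free, and $V_{\bar\Theta}\xi=g\neq0$. As in Step 2, $(V_\Theta-\Lambda^\gamma)\xi=\lambda\xi$.
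These $K^2$ eigenfunctions transform by distinct characters under the translations in $d\ZZ^2$, so they are linearly independent.
By Lemma \ref{lem:lower}, $\dim A_f\geq K^2$.

The force \eqref{eq:F} is $d$-periodic and bounded in $L^1\cap L^\infty(\TT_d)$, uniformly in $d$. The scale-invariant Sobolev
inequality gives $\|F\|_{H^{-\gamma/2}(\TT_d)}\leq C$, and so $\|F\|_{H^{-\gamma/2}(\TT_L)}\leq CK$. By \eqref{eq:scale},
$$
\|f\|_{H^{-\gamma/2}}\leq CK(Kd)^{(3\gamma-4)/2}.
$$
For $d=d_0$ the right side is $CK^{(3\gamma-2)/2}$, which gives the first claim of Theorem \ref{thm:steady}.
If $\gamma<4/3$, we fix $K$ and let $d\to\infty$ to obtain the second.\qed

\end{document}
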